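# One-parameter scaling and its leading correction in a quasi-periodically kicked Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasi-periodic kicked rotor has an Anderson transition in momentum space. For a Tonks gas driven in the same way, simulations found different critical scalings at small and large momenta, and this was read as a breakdown of one-parameter scaling. We prove that, after averaging over the time between two kicks, there is no breakdown. For every repulsive coupling, initial state and kick sequence, the momentum and rapidity distributions of a spreading gas have the same scaling limit. In the Tonks regime, we express the leading correction in closed form through the single-particle scaling function, and identify the second scaling law as the tail of this correction. We also determine the distribution pointwise. A multifractal cusp of the fermions is passed on to the bosons, rounded on the scale of the Fermi momentum.

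## 1 Introduction

The quantum kicked rotor maps Anderson localization onto momentum space [1]. When the kick strength is modulated at two incommensurate frequencies, it has a transition of the three-dimensional Anderson type [2], which has been observed with cold atoms [3]. At the critical point the momentum distribution depends on a single scale $L_t\propto t^{1/3}$ [4], and multifractality gives it a cusp at the origin [5].

Dynamical localization persists in the strongly interacting one-dimensional Bose gas [6,7]. Vuatelet and Rançon [8] studied the quasi-periodic drive for $N$ bosons in the Tonks limit. At criticality, their simulations gave $n_k=t^{-1/3}f_1(kt^{-1/3})$ at moderate momenta and $n_k=t^{-2/3}f_2(kt^{-1/3})$ at large momenta, with a crossover at $k_c\sim(Nt)^{1/3}$. They concluded that one-parameter scaling fails. They also reported an unexplained law $n_{k=0}\propto N^{0.59}$, found no trace of multifractality, and left finite interactions open.

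Yang, Chen and Ying extended these simulations to thermal initial states [9]. At finite coupling, Olsen and co-workers found transitions numerically for two and three bosons by following the energy in the Bethe basis [10,11]. That basis gives direct access to the rapidities, which are known to become the momenta after a long expansion [12]. We know of no bound relating the two distributions in the driven gas itself.

Here we prove such a bound for all couplings and states. In the Tonks regime we then compute the difference between the two distributions, both on the scale $L_t$ and at individual momenta. The three theorems make no assumption on the kicked dynamics. Their applications to the critical Tonks gas take the single-particle scaling laws as explicit hypotheses.

Several ingredients come from earlier work. The expansion in the number of particles between two points is Lenard's [13]. Time averaging by counting resonances is the method of Zygmund and Bourgain for free waves on tori [14], which we adapt to the Bethe spectrum. Damping of the fermionic coherence by $e^{-2\times\text{density}\times|r|}$ was found for particular quenches in Refs. [15,16], and Theorem 3 is a finite-$N$ version with an error bound for every Slater state.

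Section 2 defines the model. Section 3.1 treats arbitrary interactions, Sec. 3.2 the correction to scaling, and Sec. 3.3 the multifractal peak. Section 4 discusses the scope of the results. Two estimates are proved in the appendices.

## 2 The model

We take $N\ge2$ bosons on a ring of length $2\pi$, with

$$\mathcal H(t)=\frac{\hbar^2}{2}h+\mathcal K(t)\sum_i\cos x_i\sum_n\delta(t-n),\qquad h=-\sum_i\partial_i^2+2c\sum_{i<j}\delta(x_i-x_j).$$

Here $\hbar$ is the effective Planck constant and $c=g/\hbar^2\in[0,\infty]$ is the coupling. Reference [8] uses $\mathcal K(t)=K(1+\varepsilon\cos\omega_1t\cos\omega_2t)$, but any bounded sequence is allowed.

After a kick, the state evolves by $e^{-ish}$, with $s$ running from $0$ to $\hbar/2$. We fix $T>0$ and write an overbar for the average over $s\in[0,T]$, so $T=\hbar/2$ is one period. Constants $C$ depend only on $N$ and $T$, unless indicated.

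Let $n_k$, $k\in\mathbb Z$, be the momentum distribution, and let $k_1,\dots,k_N$ be the rapidities. We compare

$$G(r)=\sum_kn_ke^{ikr}=N\int\Psi^*(x)\,\Psi(x+re_1)\,dx,\qquad G^R(r)=\Big\langle\sum_je^{ik_jr}\Big\rangle,$$

where $e_i$ is the $i$-th coordinate vector. Since $G(-r)=G(r)^*$, and likewise for $G^R$, we take $r>0$. Both $G^R$ and $\Lambda^2=\langle h\rangle/N$ are independent of $s$.

**Bethe states.** We use the following results for $c>0$. The equations

$$k_j+\frac1\pi\sum_l\arctan\frac{k_j-k_l}{c}=J_j \tag{1}$$

define a permutation-equivariant diffeomorphism $J\mapsto k(J)$ of $\mathbb R^N$ [17,18]. We have $\partial J/\partial k=1+\Delta$, where

$$(\Delta v)_j=\frac1\pi\sum_l\frac{c\,(v_j-v_l)}{c^2+(k_j-k_l)^2},\qquad \Delta\ge0 .$$

Sets of $N$ distinct numbers $J_j\in\mathbb L=\mathbb Z+(N+1)/2$ label an orthogonal eigenbasis of $h$ [19]. In the sector

$$\mathcal A=\{x_1<\dots<x_N<x_1+2\pi\},$$

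each eigenfunction is a sum of $N!$ plane waves with coefficients of modulus one. Its squared norm is $N!(2\pi)^N\det(1+\Delta)$ [20].

A normalized finite superposition of eigenstates therefore coincides on $\mathcal A$ with

$$\Phi(x,s)=\sum_Jb_J\,e^{ik(J)\cdot x-i|k(J)|^2s},\qquad\sum_J|b_J|^2\le(2\pi)^{-N}. \tag{2}$$

The sum runs over all orderings of each set, and we regard $\Phi$ as a function on all of $\mathbb R^N$. By Eq. (1), $\Phi$ is invariant under $\zeta(x)=(x_2,\dots,x_N,x_1+2\pi)$. If $\tau_l$ exchanges entries $l$ and $l+1$, the contact condition reads

$$i(k_{l+1}-k_l)(b_J-b_{\tau_lJ})=c\,(b_J+b_{\tau_lJ}),\qquad|b_{\tau_lJ}|=|b_J|. \tag{3}$$

**Tonks regime.** For $c=\infty$ we have $k(J)=J$ and $\Psi=\Psi_F\prod_{i<j}\operatorname{sgn}\sin\frac{x_j-x_i}2$, where $\Psi_F$ describes free kicked fermions with momenta in $\mathbb L$ [21]. The rapidity distribution is then the fermionic distribution $n^F_m$.

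We use single-particle scaling in the following form.

**(H)** There are a scale $L_t=t^a$, $a>0$, and a probability density $f$ such that, for every single-particle initial state, the law of $k/L_t$ after $t$ kicks converges weakly to $f$.

This is the expected behavior in the delocalized phase ($a=1/2$, $f$ Gaussian) and at criticality ($a=1/3$) [4]. We write $\hat f(\rho)=\int f(y)e^{i\rho y}dy$.

## 3 Study of the momentum distribution at long time

### 3.1 Arbitrary interactions

**Theorem 1.** *For every $c\in[0,\infty]$, every pure or mixed state, and $0<r<2\pi$,*

$$\overline{|G(r)-G^R(r)|}\le C\,r\min(1,cr). \tag{4}$$

*For $c<\infty$ and finite energy, Tan's contact [22], $\mathcal C=(c^2/\pi)\langle\sum_{i<j}\delta(x_i-x_j)\rangle$, satisfies $\overline{\mathcal C}\le Cc^2$.*

The constant depends on neither the energy nor the coupling. Setting $r=\rho/L_t$ and using Lévy's continuity theorem gives the following.

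**Corollary 1.** *Let $L_t\to\infty$ be any scale. The law of $k/L_t$ under $\bar n_k/N$ converges if and only if the rescaled rapidity distribution converges, and the limits are equal.*

This holds whatever the critical exponent is. It covers, for example, the scale $t^{1/4}$ reported for two bosons at finite coupling [11].

The proof rests on a space-time estimate, established in Appendix A.

**Lemma.** *Let $1\le l<N$ and $\Omega=[0,4\pi]^{N-1}$. Uniformly in $0<c\le\infty$, and with $k=k(J)$,*

$$\overline{\int_\Omega\Big|\sum_{J\in\mathbb L^N}a_J\,e^{i[(k_l+k_{l+1})X+\sum_{j\ne l,l+1}k_jy_j-|k|^2s]}\Big|^2dX\prod_{j\ne l,l+1}dy_j}\;\le C\sum_J|a_J|^2 .$$

*Proof of Theorem 1.* For $c=0$ the two distributions coincide. For $c>0$, density and convexity reduce the claim to states of the form (2).

Put $D=\mathcal A\cap\{0\le x_1<2\pi\}$. Then

$$G(r)=N!\int_D\Phi^*(x)\,\Psi(x+re_1)\,dx .$$

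The operator $\sum_je^{ik_jr}$ sends $\Phi(x)$ to $\sum_i\Phi(x+re_i)$. The map $\zeta$ preserves $\mathcal A$ and $\Phi$ and permutes these $N$ terms cyclically. Since $D$ is a fundamental domain for $\zeta^N$, the terms contribute equally. Hence

$$G(r)-G^R(r)=N!\int_D\Phi^*(x)\,\big[\Psi(x+re_1)-\Phi(x+re_1)\big]\,dx. \tag{5}$$

Define $y^{(1)}=x+re_1$ and $y^{(l+1)}=\tau_ly^{(l)}$. If exactly $\nu$ particles lie in $(x_1,x_1+r)$, then $y^{(\nu+1)}\in\mathcal A$ and $\Psi(x+re_1)=\Phi(y^{(\nu+1)})$. The bracket in Eq. (5) therefore telescopes to

$$\sum_{l=1}^{N-1}\mathbf 1\{x_{l+1}<x_1+r\}\;\Xi_l(y^{(l)}),\qquad\Xi_l=\Phi\circ\tau_l-\Phi .$$

In the $l$-th term set $X=(y_l+y_{l+1})/2$ and $v=y_l-y_{l+1}\in(0,r)$. This change of variables has unit Jacobian. The coefficients $b_{\tau_lJ}-b_J$ of $\Xi_l$ are odd under $\tau_l$. At fixed $v$, the function $\Xi_l$ thus has the form in the Lemma, with

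$$a_J=-i(b_{\tau_lJ}-b_J)\sin\frac{(k_{l+1}-k_l)v}2 .$$

Equation (3) gives $|a_J|\le2|b_J|\min(1,cv/2)$. Integrating over $v$, the averaged squared norm of the $l$-th term is at most $Cr\min(1,cr)^2$.

Every term is supported in $\{x_2-x_1<r\}$. The Lemma, applied to $\Phi$ at fixed $x_2-x_1$, bounds the averaged squared norm of $\Phi$ on this set by $Cr$. Cauchy–Schwarz now gives Eq. (4). The same application at $x_2=x_1$ bounds the contact. ∎

Two consequences distinguish finite coupling from the Tonks limit. The averaged contact stays bounded however much energy is absorbed, so the growth $\mathcal C\propto t^{2/3}$ of Ref. [8] cannot continue at any finite $c$. Moreover, once $L_t\gg c$, the bound on the difference between the two rescaled distributions improves from $1/L_t$ to $c/L_t^2$.

### 3.2 Delocalized and critical Tonks gas

We now set $c=\infty$ and define

$$\Theta_r(p,q)=\int_0^re^{ipu+iq(r-u)}du-\frac r2\big(e^{ipr}+e^{iqr}\big).$$

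**Theorem 2.** *For every state of the Tonks gas and $0<r\le1$,*

$$\overline{|G(r)-G^R(r)|}\le2N(N-1)\frac{\lceil T/\pi\rceil}{T}\,r. \tag{6}$$

*Moreover, for every $0<\epsilon<1$,*

$$\Big|\bar G(r)-G^R(r)-\frac{N(N-1)}\pi\big\langle\Theta_r(k_1,k_2)\big\rangle\Big|\le C_\epsilon\,r^2\Big[\ln\frac er+(1+\Lambda)^\epsilon\Big], \tag{7}$$

*where the expectation is over the momenta of two of the fermions.*

*Proof.* It suffices to treat pure states. With $\nu$ the number of particles in the arc $(x_1,x_1+r)$, the Bose–Fermi mapping gives

$$G(r)-G^R(r)=N\int\Psi_F^*(x)\,\Psi_F(x+re_1)\,\big[(-1)^\nu-1\big]\,dx. \tag{8}$$

*Pair density.* Put $P=k_1+k_2$, $m=(k_2-k_1)/2$ and $u=x_2-x_1$. By antisymmetry,

$$\Psi_F=\frac1{2\pi}\sum_Pe^{iP(x_1+x_2)/2-iP^2s/2}\sum_{m>0}2i\sin(mu)\,e^{-2im^2s}\,\phi_{Pm}.$$

The $\phi_{Pm}$ are functions of the other coordinates, with $s$-independent scalar products and $\sum_{P,\,m>0}2\|\phi_{Pm}\|^2=1$.

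At fixed $P$, the frequencies $2m^2$ are distinct and differ by even integers. The probability density of $u$, averaged over an $s$-interval of length $\pi$, is therefore at most $1/\pi$. Its average over $[0,T]$ is at most $\lceil T/\pi\rceil/T$. Using $|(-1)^\nu-1|\le2\nu$ and Cauchy–Schwarz in Eq. (8) proves Eq. (6).

*Two-body term.* Write $(-1)^\nu-1=-2\nu+R_\nu$, with $|R_\nu|\le2\nu(\nu-1)$. The term $-2\nu$ contributes

$$-\frac{4N(N-1)}\pi\sum_Pe^{iPr/2}\sum_{m,m'>0}\langle\phi_{Pm},\phi_{Pm'}\rangle\,e^{2i(m^2-m'^2)s}\,I_{mm'},$$

where $I_{mm'}=\int_0^r\sin(mu)\sin\big(m'(u-r)\big)du$. We have $I_{mm}=\frac12\big(r\cos mr-m^{-1}\sin mr\big)$, so that $e^{iPr/2}I_{mm}=-\frac12\Theta_r(k_1,k_2)$. The diagonal terms thus give the main term of Eq. (7).

For $m\ne m'$, the averaged phase has modulus at most $1/(T|m^2-m'^2|)$, and $|I_{mm'}|\le r\min(1,mr)\min(1,m'r)$. The product of these bounds is at most

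$$\frac r{T|m-m'|}\min\Big(r,\frac1{|m-m'|}\Big).$$

Its sum over $m'$ is at most $Cr^2\ln(e/r)$. By the Schur test, the off-diagonal terms obey the same bound.

*Remainder.* Let $p_3$ be the joint density of $(x_2-x_1,x_3-x_1)$. By Cauchy–Schwarz, the averaged contribution of $R_\nu$ is at most $2N^3r^2\sup\bar p_3$.

Put $P=k_1+k_2+k_3$ and $z_j=k_j-k_1\in\mathbb Z$. Then

$$k_1^2+k_2^2+k_3^2=\frac{P^2}3+\frac23Q,\qquad Q=z_2^2-z_2z_3+z_3^2\ge1 .$$

Integration over $x_1$ removes cross terms with different $P$. Averaging over an $s$-interval of length $3\pi$ removes those with different $Q$. The number of pairs $(z_2,z_3)$ with a given $Q$ is at most six times the number of divisors of $Q$, and hence at most $C_\epsilon Q^{\epsilon/2}$ [23]. Cauchy–Schwarz within each group, followed by Jensen's inequality, gives $\bar p_3\le C_\epsilon\langle Q\rangle^{\epsilon/2}$. Finally, $\langle Q\rangle\le\frac92\Lambda^2$. ∎

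Equation (6) extends Corollary 1, in the Tonks regime, to growing $N$ and shrinking windows $T\le\pi$, provided $N/(TL_t)\to0$. Equation (7) gives the correction to scaling.

**Corollary 2.** *Assume (H), and start from any state of finite energy, such as the ground state or a thermal state. Then the law of $k/L_t$ under $\bar n_k/N$ converges to $f$. For every Schwartz function $\chi$,*

$$\sum_k\chi(k/L_t)\,\bar n_k-\sum_m\chi(m/L_t)\,n^F_m=\frac{N(N-1)}{L_t}\int\chi f_2+o(L_t^{-1}), \tag{9}$$

*where, as a distribution,*

$$f_2(y)=-\frac1{\pi^2}\operatorname{Re}\big[S'+S^2\big](y-i0),\qquad S(z)=\int\frac{f(y')\,dy'}{z-y'} . \tag{10}$$

*Proof.* Let $U_t$ be the single-particle evolution. By (H) and polarization, $U_t^\dagger e^{i\rho k/L_t}U_t$ converges weakly to $\hat f(\rho)$ times the identity. Tensor products of these bounded operators also converge weakly. Hence, for any initial many-body state,

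$$\langle e^{i(\rho k_1+\rho'k_2)/L_t}\rangle\to\hat f(\rho)\hat f(\rho').$$

With Corollary 1, this proves the first claim.

Each kick increases $\Lambda$ by at most $\sup|\mathcal K|/\hbar$. For small $\epsilon$ we therefore have $\Lambda^\epsilon=o(L_t)$. Equation (7) at $r=\rho/L_t$ gives $L_t(\bar G-G^R)\to N(N-1)\hat f_2(\rho)$, with

$$\hat f_2(\rho)=\frac1\pi\Big[\int_0^\rho\hat f(u)\hat f(\rho-u)\,du-\rho\hat f(\rho)\Big],\qquad\rho>0,$$

and $\hat f_2(-\rho)=\hat f_2(\rho)^*$.

Equation (6) and the trivial bound $|G-G^R|\le2N$ give $L_t|\bar G-G^R|\le C|\rho|$ for all $\rho$. Dominated convergence then yields Eq. (9).

For $\operatorname{Im}z<0$ we have $\int_0^\infty\hat f(\rho)e^{-iz\rho}d\rho=-iS(z)$. The same transform sends $\pi\hat f_2$ to $-S^2-S'$, and Fourier inversion gives Eq. (10). ∎

In the sense of Eq. (9), the bosonic distribution is

$$\bar n_k\simeq n^F_k+\frac{N(N-1)}{L_t^2}f_2(k/L_t),\qquad n^F_k\simeq\frac N{L_t}f(k/L_t).$$

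At criticality, these terms are precisely the two scaling forms of Ref. [8]. They are the first two orders of one expansion in $N/L_t$, and both are fixed by $f$.

Suppose $f$ is even, smooth away from the origin, and rapidly decreasing together with its derivatives. Let $v_f$ be its variance. Then $S=y^{-1}+v_fy^{-3}+O(y^{-5})$ at large $y$, and

$$f_2(y)\simeq\frac{v_f}{\pi^2y^4}.$$

With the energy $E\simeq N\hbar^2v_fL_t^2/2$, this is the tail $2NE/(\pi^2\hbar^2k^4)$ used in Refs. [8,24], multiplied by $(N-1)/N$. That factor removes the center-of-mass energy.

Equation (10) also describes the center of the distribution. In the delocalized phase $f$ is Gaussian, so $S'=(1-zS)/v_f$ and $f_2(0)=(\pi/2-1)/(\pi^2v_f)>0$.

On any fixed window of $k/L_t$ where $f>0$, the first term eventually dominates. If $f$ is positive everywhere, the crossover therefore cannot remain at a fixed multiple of $t^{1/3}$. Balancing the two terms with the Airy tail $\ln f\propto-|y|^{3/2}$ of Ref. [4] suggests $k_c\sim L_t[\ln(L_t/N)]^{2/3}$. This last formula is only an estimate, since Eq. (9) is proved for fixed $\chi$.

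### 3.3 Multifractal peak

To resolve individual momenta, define for $d\in\mathbb L$

$$\ell_N(d)=\frac1{2\pi}\int_0^{2\pi}\Big(1-\frac r\pi\Big)^{N-1}e^{-idr}dr .$$

Direct integration gives $\ell_2(d)=1/(\pi d)^2$ on the half-integers. Thus $\ell_N$ is a probability distribution, the $(N-1)$-fold convolution of $\ell_2$. Two integrations by parts give $\ell_N(d)\le C/(1+d^2)$.

**Theorem 3.** *Let $\Psi_F$ be a Slater determinant of finite energy, and let $\mu=\max_mn^F_m$. Then*

$$\sup_k\Big|\bar n_k-\sum_m\ell_N(k-m)\,n^F_m\Big|\le C\mu^2\ln^{N+1}(e+\Lambda). \tag{11}$$

The proof is in Appendix B. For a gas spread over $L_t$ momenta, one expects $\mu\sim1/L_t$ up to logarithms. The error is then smaller than the central occupations by almost a full power of $L_t$.

We apply this to the critical gas started from its ground state, with Fermi sea $m_1,\dots,m_N$. Let $\mathbb E$ denote an average over drives, for example over the modulation phases. Put $\sigma=d_2-1\in(0,1)$, where $d_2\simeq1.24$ is the multifractal dimension. The fermionic form fitted in Refs. [5,8] is the following hypothesis.

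**(M)** Uniformly in $m$,

$$\mathbb E\,n^F_m=\frac1{L_t}\sum_jf\Big(\frac{m-m_j}{L_t}\Big)+o(L_t^{-d_2}),$$

where $f$ is bounded and $f(y)=\alpha-\beta|y|^\sigma(1+o(1))$ near $0$, with $\alpha,\beta>0$.

This form neglects interference peaks on single momentum sites. If such peaks are present, Eq. (11) convolves them with $\ell_N$ as well.

**Corollary 3.** *Assume (M), and assume $\mathbb E\mu^2=O(L_t^{-\eta})$ for some $\eta>d_2$. At fixed $N$ and for $|k|=o(L_t)$,*

$$\mathbb E\,\bar n_k=\frac N{L_t}\Big[\alpha-\beta\Big(\frac N{L_t}\Big)^\sigma B_N(k/N)\,(1+o(1))\Big], \tag{12}$$

*where*

$$B_N(\kappa)=\frac1N\sum_{j,d}\ell_N(d)\Big|\kappa-\frac{m_j+d}N\Big|^\sigma .$$

*As $N\to\infty$,*

$$B_N(\kappa)\to B(\kappa)=\frac1{\cos(\pi\sigma/2)}\int_{-1/2}^{1/2}\operatorname{Re}\Big[\frac1\pi+i(\kappa-v)\Big]^\sigma dv. \tag{13}$$

*Proof.* Since $\Lambda=O(t)$, the averaged error in Eq. (11) is $o(L_t^{-d_2})$. Write $f(y)=\alpha-\beta|y|^\sigma(1+\omega(y))$, where $\omega$ is bounded and tends to zero at the origin. Insert (M) into the convolution. For fixed $\delta>0$, the terms with $|d|>\delta L_t$ contribute $O(L_t^{\sigma-1})$ to $B_N$. On the other terms, $\omega$ is uniformly small when $\delta$ is small and $t$ is large. As $B_N$ is bounded away from zero, Eq. (12) follows.

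The characteristic function of $d/N$ is $(1-|\rho|/\pi N)^{N-1}$ for $|\rho|\le2\pi N$. It tends to $e^{-|\rho|/\pi}$, so $d/N$ tends in law to a Cauchy variable of width $1/\pi$. It also differs from $1$ by at most $|\rho|/\pi$, so each moment of order below one is bounded uniformly in $N$. Hence the moment of order $\sigma$ converges. The Cauchy average of $|\cdot|^\sigma$ is its harmonic extension to a half-plane, which gives Eq. (13). ∎

The function $B$ is even and analytic, and behaves as $|\kappa|^\sigma$ at large $\kappa$. The bosonic peak thus has a smooth top for $|k|\lesssim N$, in agreement with the simulations of Ref. [8]. The cusp reappears for $N\ll|k|\ll L_t$, with the same exponent and amplitude as for free particles.

Equation (12) also gives $\mathbb E\,\bar n_0\sim\alpha N/L_t$, so the asymptotic exponent in $N$ is one. The relative correction is negative, grows with $N$, and decays only as $t^{-0.08}$. It lowers the apparent exponent at accessible times, although we do not derive the particular value $0.59$.

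## 4 Discussion

For the time-averaged gas, the momentum distribution obeys one-parameter scaling whenever the rapidity distribution does, at every repulsive coupling. In the Tonks regime, the two scaling laws of Ref. [8] are the leading term and the explicit correction (10). At finite coupling this correction disappears at long time, and the averaged contact stays bounded.

The results have three limitations.

First, they involve an average over $s$, whereas Ref. [8] samples integer times. A bound valid for all states needs such an average: a Tonks gas squeezed into a box of length $1/\Lambda$ has $G-G^R$ of order one at $r\sim1/\Lambda$. Equations (4) and (6) control absolute values, however, so the leading scaling holds at all but a vanishing fraction of the times in each period.

Second, we do not prove the single-particle hypotheses (H) and (M). Nor do we determine the rapidity dynamics at finite coupling.

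Third, the constant in Eq. (4) grows quickly with $N$, and only its Tonks version (6) is polynomial. A polynomial bound at all couplings, and the analogue of $f_2$ when $c$ is comparable to $L_t$, remain open.

## Appendix A: Counting Bethe states

We prove the Lemma. The frequencies in the sum are

$$\omega_J=\big(-\mathcal E,\;k_l+k_{l+1},\;(k_j)_{j\ne l,l+1}\big)\in\mathbb R^N,\qquad\mathcal E=|k(J)|^2 .$$

We first show that any unit cube contains $\omega_J$ for a bounded number of labels $J$.

Equation (1) gives $|k_j-J_j|\le(N-1)/2$. The cube therefore allows at most $N+1$ values of each $J_j$ with $j\ne l,l+1$, and at most $2N$ values of $J_l+J_{l+1}$. Once these are fixed, only $\xi=J_{l+1}-J_l$ remains, and it varies in steps of two.

Evaluating $(1+\Delta)v$ at a component of $v$ of largest modulus shows that $\|(1+\Delta)^{-1}\|_{\infty\to\infty}\le1$. Also $|(\Delta k)_j|\le(N-1)/2\pi$, because $c|z|/(c^2+z^2)\le1/2$. Since

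$$\nabla_J\mathcal E=2(1+\Delta)^{-1}k=2k-2(1+\Delta)^{-1}\Delta k,$$

we obtain $|\partial\mathcal E/\partial J_j-2J_j|\le2(N-1)$ for all real $J$. Consequently

$$\Big|\frac{d\mathcal E}{d\xi}-\xi\Big|\le2(N-1).$$

On each of the half-lines $\xi\ge2N$ and $\xi\le-2N$, the energy is monotone with slope at least $2$ in modulus. Each half-line thus contributes at most one label to the cube. The interval between them contributes at most $2N$. The total is at most $2N(2N+2)(N+1)^{N-2}$, independently of $c$.

Now bound the indicator of $[0,T]\times\Omega$ by $Ce^{-|z|^2}$, with $z\in\mathbb R^N$. The left side of the Lemma is then at most

$$C\sum_{J,J'}|a_J||a_{J'}|\,e^{-|\omega_J-\omega_{J'}|^2/4}.$$

By the count above, this kernel has bounded row sums. The Schur test concludes the proof. ∎

## Appendix B: Pointwise momentum distribution

We prove Theorem 3. Let $\psi_a=(2\pi)^{-1/2}\sum_m\hat\psi_a(m)e^{imx}$ be the orthonormal orbitals. Then $|\hat\psi_a(m)|^2\le\mu\le1$. Put $\lambda=\ln(e+\Lambda)$.

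Chebyshev's inequality gives $1/\mu\le C(1+\Lambda)$. If $0\le A_m\le\mu$ and $\sum_mA_m\le1$, then for every $z$

$$\sum_m\frac{A_m}{1+|m-z|}\le C\mu\lambda,\qquad\sum_m\frac{\sqrt{A_m}}{1+|m-z|}\le C\sqrt\mu\,\lambda. \tag{14}$$

To see this, split the sums at $|m-z|=1/\mu$, and use Cauchy–Schwarz for the far part of the second sum.

**Determinant formula.** Expanding both Slater determinants along the first particle gives the formula of Pezer and Buljan [25]. For $0<r<2\pi$,

$$G(r)=\sum_{a,b}\int_0^{2\pi}\psi_a^*(x)\,\psi_b(x+r)\,(\operatorname{cof}M)_{ab}\,dx,\qquad M_{ab}=\delta_{ab}-2\int_x^{x+r}\psi_a^*\psi_b .$$

Define

$$\gamma_{ab}(d)=\sum_l\hat\psi_a^*(l)\,\hat\psi_b(l+d),\qquad W_{ab}(x)=\sum_{d\in\mathbb Z\setminus\{0\}}\frac{\gamma_{ab}(d)}{i\pi d}e^{idx}.$$

Then $M=(1-r/\pi)\mathbb 1+W(x)-W(x+r)$.

Let $w=\max_{a,b}\sum_{d\ne0}|\gamma_{ab}(d)|/\pi|d|$. Writing $d=(l+d)-l$ shows that $|\gamma_{ab}(d)|\le\min(1,2\sqrt N\Lambda/|d|)$. Hence $w\le C\lambda$ for all $s$.

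For $d\ne0$, the terms of $\gamma_{ab}(d)$ have distinct frequencies in $s$, differing by even integers. Therefore

$$\overline{|\gamma_{ab}(d)|^2}\le C\sum_l|\hat\psi_a(l)|^2\,|\hat\psi_b(l+d)|^2 .$$

The sum on the right is at most $\mu$, and its total over $d$ is at most one. Minkowski's inequality and Eq. (14) give $\overline{w^2}\le C\mu\lambda^2$.

**Expansion of the cofactors.** Each cofactor is a sum of at most $C$ monomials

$$\pm(1-r/\pi)^{N-1-p}F_1(x)F_2(x+r),$$

where $F_1$ and $F_2$ are products of entries of $W$, of total degree $p$. The terms with $p=0$ give exactly $\sum_m\ell_N(k-m)n^F_m$.

A general monomial contributes to $n_k$ the amount

$$\pm\sum_m\theta(k-m)\,\big[\widehat{F_1^*\psi_a}(m)\big]^*\,\widehat{F_2\psi_b}(m). \tag{15}$$

Here $\theta(d)=\frac1{2\pi}\int_0^{2\pi}(1-r/\pi)^{N-1-p}e^{-idr}dr$, so $|\theta(d)|\le C/(1+|d|)$.

By Young's inequality, multiplication by an entry of $W$ increases the $\ell^\infty$ and $\ell^2$ norms of the Fourier coefficients by at most a factor $w$. Equation (14) then bounds (15) by $Cw^p\mu\lambda$. For $2\le p\le N-1$, its time average is at most $C\mu^2\lambda^{p+1}$.

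**Terms of degree one.** For $F_1=1$ and $F_2=W_{a'b'}$, expression (15) is, up to sign,

$$\sum_{m,l}\sum_{d\ne0}\frac{\theta(k-m)}{i\pi d}\,\hat\psi_a^*(m)\,\hat\psi_b(m-d)\,\hat\psi_{a'}^*(l)\,\hat\psi_{b'}(l+d)\,e^{2isd(m-l-d)},$$

with the coefficients taken at $s=0$. The averaged phase has modulus at most $C/(1+|m-l-d|)$. We apply Eq. (14) to the sums over $l$, $d$ and $m$, in this order. They give factors $C\mu\lambda$, $C\sqrt\mu\lambda$ and $C\sqrt\mu\lambda$, for a total of $C\mu^2\lambda^3$.

The case $F_1=W_{a'b'}$, $F_2=1$ is the same, with $\hat\psi_a^*(m+d)\hat\psi_b(m)$ as the first two factors and phase $e^{2isd(m-l)}$. Summing all monomials proves Eq. (11). ∎

## References

[1] S. Fishman, D. R. Grempel and R. E. Prange, Phys. Rev. Lett. **49**, 509 (1982).

[2] G. Casati, I. Guarneri and D. L. Shepelyansky, Phys. Rev. Lett. **62**, 345 (1989).

[3] J. Chabé et al., Phys. Rev. Lett. **101**, 255702 (2008).

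[4] G. Lemarié et al., Phys. Rev. Lett. **105**, 090601 (2010).

[5] P. Akridas-Morel, N. Cherroret and D. Delande, Phys. Rev. A **100**, 043612 (2019).

[6] C. Rylands, E. B. Rozenbaum, V. Galitski and R. Konik, Phys. Rev. Lett. **124**, 155302 (2020).

[7] Y. Guo et al., Science **389**, 716 (2025).

[8] V. Vuatelet and A. Rançon, *Dynamical many-body delocalization transition of a Tonks gas in a quasi-periodic driving potential*, arXiv:2209.12510.

[9] A. Yang, Y. Chen and L. Ying, arXiv:2601.12071.

[10] H. Olsen, P. Devillard, G. Aupetit-Diallo, P. Vignolo and M. Albert, Phys. Rev. Lett. **135**, 173403 (2025).

[11] H. Olsen, P. Vignolo and M. Albert, arXiv:2511.05344.

[12] D. Jukić, B. Klajn and H. Buljan, arXiv:0901.4437.

[13] A. Lenard, J. Math. Phys. **5**, 930 (1964); **7**, 1268 (1966).

[14] A. Zygmund, Studia Math. **50**, 189 (1974); J. Bourgain, Geom. Funct. Anal. **3**, 107 (1993).

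[15] M. Collura, S. Sotiriadis and P. Calabrese, Phys. Rev. Lett. **110**, 245301 (2013).

[16] F. Cartarius, E. Kawasaki and A. Minguzzi, arXiv:1505.01009.

[17] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[18] C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).

[19] T. C. Dorlas, Commun. Math. Phys. **154**, 347 (1993).

[20] V. E. Korepin, Commun. Math. Phys. **86**, 391 (1982).

[21] M. Girardeau, J. Math. Phys. **1**, 516 (1960).

[22] M. Olshanii and V. Dunjko, Phys. Rev. Lett. **91**, 090401 (2003).

[23] H. Iwaniec and E. Kowalski, *Analytic Number Theory* (American Mathematical Society, 2004).

[24] P. Vignolo and A. Minguzzi, Phys. Rev. Lett. **110**, 020403 (2013).

[25] R. Pezer and H. Buljan, Phys. Rev. Lett. **98**, 240403 (2007).
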